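\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\Var{\mathrm{Var}}
\newcommand\Hop{^{H\!op}_{N,M}}
\newcommand\SK{^{S\!K}_N}

\newtheorem{theorem}{Theorem}
\newtheorem*{remaindertheorem}{Theorem \ref*{thm:remainder}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\centering
{\LARGE From Hopfield to Sherrington-Kirkpatrick,\\[.1cm] One Pattern at a Time}\\[.4cm]
\parbox{.77\textwidth}{\textit{Abstract}: We give a short proof of Zhao's theorem that the mean free energy of the Hopfield model with $\alpha$ patterns per site, shifted by $\beta\sqrt\alpha$, is within $O(\beta^3/\sqrt\alpha)$ of that of the Sherrington-Kirkpatrick model at inverse temperature $\sqrt2\beta$. Each pattern in turn is exchanged for a Gaussian matrix, and the cost is read off from a Taylor expansion in one variable. The proof covers the whole range $\alpha\ge(4+\epsilon)\beta^2$ and needs six moments instead of eleven.}

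}

\section{Introduction}
The Hopfield model with random \textit{patterns} $\xi^1,\ldots,\xi^M\in\R^N$ and the Sherrington-Kirkpatrick (SK) model with independent standard Gaussian \textit{interactions} $J_{ij}$ assign to a \textit{configuration} $x\in\{\pm1\}^N$ the energies
\begin{equation}
H\Hop(x)=-\frac1{\sqrt{NM}}\sum_{k=1}^M\big(x\cdot\xi^k\big)^2,\qquad
H\SK(x)=-\frac1{\sqrt N}\sum_{i,j=1}^NJ_{ij}x_ix_j.
\end{equation}
In either model, the \textit{free energy} at inverse temperature $\beta\ge0$ and external field $B\in\R$ is
\begin{equation}
F(\beta,B)=\frac1N\log\sum_xe^{-\beta H(x)+B\sum_ix_i}.
\end{equation}

Write $\alpha=M/N$. \cite{zhao} showed that the two free energies become close as $\alpha$ grows, once a deterministic shift is removed. Much has since been learned about the limit $N\rightarrow\infty$ at fixed $\alpha$. For Bernoulli patterns, \cite{barradurante} proved that it exists and \cite{ali} identified it at zero field, while \cite{camilli} announced a formula for Gaussian patterns. Zhao's comparison is of a different kind, since it holds at finite $N$, uniformly in $M$, and for patterns with heavy tails. His is the only proof of it that we know. Our purpose is to give a simpler one, which yields the following slightly stronger statement.

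\begin{theorem}
\label{thm:main}
For every $\epsilon>0$ there is a constant $C=C(\epsilon)$ with the following property. Let the $\xi^k_i$ be independent symmetric random variables with $\E[(\xi^k_i)^2]=1$ and $\E[(\xi^k_i)^6]\le K$. For all $N$, $M$, $\beta$ and $B$ such that $\alpha\ge(4+\epsilon)\beta^2$,
\begin{equation}
\Big|\E\big[F\Hop(\beta,B)\big]-\E\big[F\SK(\sqrt2\beta,B)\big]-\beta\sqrt\alpha\Big|\le\frac{C\beta^3}{\sqrt\alpha}\Big(1+\frac K{\sqrt N}\Big).\label{eqn:main}
\end{equation}
\end{theorem}

Theorem 1 of \cite{zhao} is this bound for patterns with bounded eleventh moment, so it is a special case. The constant $4$ cannot be lowered (Remark \ref{remark}). By \cite{guerratoninelli02}, $\E[F\SK(\beta,B)]$ has a limit $P(\beta,B)$, and letting $N\rightarrow\infty$ in (\ref{eqn:main}) gives the asymptotics of the mean.

\begin{corollary}
Fix $\beta$, $B$ and $K$. If $N\rightarrow\infty$ and $M/N\rightarrow\infty$, then
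\begin{equation}
\E\big[F\Hop(\beta,B)\big]-\beta\sqrt{M/N}\longrightarrow P\big(\sqrt2\beta,B\big).
\end{equation}
\end{corollary}

Zhao's proof has three stages. He bounds moments of the \textit{overlap} $S=(x\cdot\xi^1)/\sqrt N$ under the Gibbs measure by tail estimates and truncation. He then treats Gaussian patterns by interpolation and repeated integration by parts. Finally, he reaches general patterns through an approximate integration by parts in two pattern coordinates.

We bypass these stages by treating a whole pattern as the small perturbation. One pattern contributes $\lambda S^2$ to the exponent, where $\lambda=\beta/\sqrt\alpha$. The SK exponent, with its shift, also splits into $M$ independent pieces $\lambda T$. Whatever the rest of the system is, adding $\lambda S^2$ or $\lambda T$ has the same mean effect on the log partition function up to second order in $\lambda$. Exchanging all $M$ pieces should therefore change the free energy by order $M\lambda^3/N=\beta^3/\sqrt\alpha$. Section \ref{sec:remainder} bounds the Taylor remainder, and Section \ref{sec:main} performs the exchange. Both work with an arbitrary probability measure on configurations and with all pattern laws at once.

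The exchange method is that of \cite{lindeberg}. \cite{chatterjee} applied it to the SK free energy one interaction at a time (see also \citealp{carmonahu}), and \cite{hulu} exchanged whole data vectors in a learning problem. The SK model was obtained as a limit of many weak independent interactions, in the setting of diluted spin glasses, by \cite{guerratoninelli04}. From the proof of Zhao's overlap bound we borrow the ideas of removing one pattern from the measure, of using symmetry when that pattern has moderate norm, and of using Cauchy-Schwarz when it does not. In the last case we estimate the change in the log partition function itself rather than a high moment of the overlap. This loses only one factor of $N$, which is why six moments suffice and no coordinates need to be truncated.

\section{Remainder Bounds}
\label{sec:remainder}
Fix a non-random probability measure $\mu$ on $\{\pm1\}^N$, and write $\langle W\rangle$ and $\Var(W)$ for the mean and variance under $\mu$ of a function $W$. In this section we estimate the \textit{remainder}
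\begin{equation}
R(W)=\log\big\langle e^W\big\rangle-\langle W\rangle-\tfrac12\Var(W),\label{eqn:R}
\end{equation}
which is unchanged when a constant is added to $W$. The basic inequality is
\begin{equation}
|R(W)|\le\tfrac43\big\langle|W|^3e^{|W|}\big\rangle\qquad\text{whenever }\langle W\rangle\ge0.\label{eqn:taylor}
\end{equation}
To see this, let $\phi(t)=\log\langle e^{tW}\rangle$ and $\langle f\rangle_t=\langle fe^{tW}\rangle/\langle e^{tW}\rangle$ for $0\le t\le1$. The denominator is at least $e^{t\langle W\rangle}\ge1$ by Jensen's inequality, so
\begin{equation}
|\phi'''(t)|=\big|\big\langle(W-\langle W\rangle_t)^3\big\rangle_t\big|\le8\big\langle|W|^3\big\rangle_t\le8\big\langle|W|^3e^{|W|}\big\rangle.
\end{equation}
As $R(W)=\phi(1)-\phi(0)-\phi'(0)-\frac12\phi''(0)$, Taylor's theorem gives (\ref{eqn:taylor}).

Let $\xi\in\R^N$ be a single pattern as in Theorem \ref{thm:main}, and define
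\begin{equation}
S(x)=\frac{x\cdot\xi}{\sqrt N},\qquad T(x)=1+\frac{\sqrt2}N\sum_{i,j=1}^NJ_{ij}x_ix_j.\label{eqn:ST}
\end{equation}
We assume throughout that $0\le\lambda\le\frac12-2\delta$ for some $\delta>0$. The letter $C$ denotes constants depending only on $\delta$, and $g$ is a standard Gaussian variable.

\begin{theorem}[SK Version]
\label{thm:remainder}
$\E|R(\lambda T)|\le C\lambda^3$.
\end{theorem}
\begin{proof}
Each $T(x)$ has standard deviation $\sqrt2$, so $T(x)-\langle T\rangle$ is a centred Gaussian variable with standard deviation at most $2\sqrt2<3$. Taking $W=\lambda(T-\langle T\rangle)$ in (\ref{eqn:taylor}) gives $\E|R(\lambda T)|\le36\lambda^3\,\E\big[|g|^3e^{3|g|/2}\big]$.
\end{proof}

\begin{remaindertheorem}[Hopfield Version]
$\E|R(\lambda S^2)|\le C\lambda^3\big(1+K/\sqrt N\big)$.
\end{remaindertheorem}
\begin{proof}
Let $q=\frac1N\sum_i\xi_i^2$. By symmetry we may write $\xi_i=\sigma_i|\xi_i|$, where the $\sigma_i$ are uniform signs, independent of each other and of the absolute values. Let $\E_\sigma$ be the average over these signs. For every $x$ and every integer $n\ge0$, we have Khintchine's bound
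\begin{equation}
\E_\sigma\big[S(x)^{2n}\big]\le q^n\,\E\big[g^{2n}\big].\label{eqn:khintchine}
\end{equation}
Indeed, on expanding the power, only monomials that are even in each $\sigma_i$ survive, and their coefficients are nonnegative. Replacing the signs by independent standard Gaussians can only increase these terms, and it gives $S(x)$ the law of $\sqrt q\,g$.

Set $u=\lambda|q-1|/\delta$, so that $\lambda q\le\lambda+\delta u$. If $u\le1$, then $\lambda q\le\frac12-\delta$. Using (\ref{eqn:taylor}), and then (\ref{eqn:khintchine}) on each term of the exponential series,
\begin{equation}
\E_\sigma|R(\lambda S^2)|\le\tfrac43\lambda^3\big\langle\E_\sigma\big[S^6e^{\lambda S^2}\big]\big\rangle
\le\tfrac43\lambda^3q^3\,\E\big[g^6e^{(1/2-\delta)g^2}\big]=C\lambda^3q^3.\label{eqn:small}
\end{equation}
If $u>1$, then $\lambda q\le u/2$. Cauchy-Schwarz gives $0\le S^2\le Nq$, so $\log\langle e^{\lambda S^2}\rangle$ and $\langle\lambda S^2\rangle$ both lie in $[0,N\lambda q]$. Also, $\E_\sigma\Var(S^2)\le\langle\E_\sigma[S^4]\rangle\le3q^2$ by (\ref{eqn:khintchine}). Hence, directly from (\ref{eqn:R}),
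\begin{equation}
\E_\sigma|R(\lambda S^2)|\le N\lambda q+\tfrac32(\lambda q)^2\le\tfrac12Nu+\tfrac38u^2\le Nu^3.\label{eqn:large}
\end{equation}
Since $q^3\le4+4|q-1|^3$, the two cases together yield
\begin{equation}
\E|R(\lambda S^2)|\le C\lambda^3\big(1+N\,\E|q-1|^3\big).\label{eqn:combined}
\end{equation}
Lastly, the inequality of \cite{mz}, followed by H\"older's, states that independent centred variables $Y_1,\ldots,Y_N$ satisfy
\begin{equation}
\E\Big|\sum_iY_i\Big|^3\le A\,\E\Big[\Big(\sum_iY_i^2\Big)^{3/2}\Big]\le A\sqrt N\sum_i\E|Y_i|^3,
\end{equation}
with $A$ an absolute constant. For $Y_i=\xi_i^2-1$ we have $\E|Y_i|^3\le K+1\le2K$, so $N\,\E|q-1|^3\le2AK/\sqrt N$. Substituting this into (\ref{eqn:combined}) finishes the proof.
\end{proof}

\section{Main Result}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=\beta/\sqrt\alpha$ and $2\delta=\frac12-(4+\epsilon)^{-1/2}$, so that $\lambda\le\frac12-2\delta$.

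We first compare one pattern with one Gaussian matrix under a fixed measure $\mu$. For every $x$ we have $\E[S(x)^2]=1=\E[T(x)]$, so $\E\langle S^2\rangle=\E\langle T\rangle$. Given configurations $x$ and $y$, put $c_{ij}=x_ix_j-y_iy_j$. Because $c_{ii}=0$,
\begin{equation}
S(x)^2-S(y)^2=\frac2N\sum_{i<j}c_{ij}\,\xi_i\xi_j,\qquad
T(x)-T(y)=\frac2N\sum_{i<j}c_{ij}\,\frac{J_{ij}+J_{ji}}{\sqrt2}.
\end{equation}
The families $(\xi_i\xi_j)_{i<j}$ and $\big((J_{ij}+J_{ji})/\sqrt2\big)_{i<j}$ are each orthonormal in $L^2$, so these two differences have the same second moment. The identity $\Var(W)=\frac12\sum_{x,y}\mu(x)\mu(y)(W(x)-W(y))^2$ then shows that $\E\,\Var(S^2)=\E\,\Var(T)$. Thus the mean and variance terms in (\ref{eqn:R}) cancel, and the two versions of Theorem \ref{thm:remainder} give
\begin{equation}
\Big|\E\log\big\langle e^{\lambda S^2}\big\rangle-\E\log\big\langle e^{\lambda T}\big\rangle\Big|
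=\big|\E R(\lambda S^2)-\E R(\lambda T)\big|\le C\lambda^3\Big(1+\frac K{\sqrt N}\Big),\label{eqn:swap}
\end{equation}
uniformly in $\mu$.

Now let $J^1,\ldots,J^M$ be independent copies of $J$, independent of the patterns, and define $S_k$ and $T_k$ from $\xi^k$ and $J^k$ as in (\ref{eqn:ST}). For $0\le k\le M$, let
\begin{equation}
Z_k=\sum_x\exp\Big(\lambda\sum_{\ell\le k}S_\ell(x)^2+\lambda\sum_{\ell>k}T_\ell(x)+B\sum_ix_i\Big).
\end{equation}
At one end, $\frac1N\log Z_M=F\Hop(\beta,B)$. At the other, $\lambda\sum_\ell T_\ell=N\beta\sqrt\alpha-\sqrt2\beta H\SK$, where the interactions are the independent standard Gaussians $M^{-1/2}\sum_\ell J^\ell_{ij}$. The left side of (\ref{eqn:main}) therefore equals $\frac1N|\E\log Z_M-\E\log Z_0|$.

For $1\le k\le M$ we have $Z_k/Z_{k-1}=\langle e^{\lambda S_k^2}\rangle/\langle e^{\lambda T_k}\rangle$, where the averages are taken under the probability measure
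\begin{equation}
\mu_k(x)\propto\exp\Big(\lambda\sum_{\ell<k}S_\ell(x)^2+\lambda\sum_{\ell>k}T_\ell(x)+B\sum_ix_i\Big).
\end{equation}
This measure is independent of $(\xi^k,J^k)$, so we may condition on it and apply (\ref{eqn:swap}). Summing over $k$,
\begin{equation}
\frac1N\big|\E\log Z_M-\E\log Z_0\big|\le\frac MN\,C\lambda^3\Big(1+\frac K{\sqrt N}\Big)=\frac{C\beta^3}{\sqrt\alpha}\Big(1+\frac K{\sqrt N}\Big),
\end{equation}
which is (\ref{eqn:main}).
\end{proof}

\begin{remark}
\label{remark}
Theorem \ref{thm:main} is false with any smaller constant in place of $4$. Fix $\lambda>\frac12$, and take Bernoulli patterns, $B=0$ and $\beta=\lambda\sqrt\alpha$. Dropping all patterns but one and using $S^2\ge2m\sqrt NS-Nm^2$ gives $F\Hop(\beta,0)\ge\log2+c$, where $c=\log\cosh(2\lambda m)-\lambda m^2$ is positive for a small $m>0$ depending only on $\lambda$. Jensen's inequality gives $\E[F\SK(\sqrt2\beta,0)]\le\log2+\beta^2$. The left side of (\ref{eqn:main}) is then at least $c-(\lambda+\lambda^2)\alpha$ and the right side is at most $2C\lambda^3\alpha$, which is impossible for small $\alpha$. In particular, the condition $\alpha\ge\alpha_0>\beta^2$ printed in the restatements in Section 3 of \cite{zhao} should read $\alpha\ge\alpha_0>4\beta^2$, in agreement with his introduction and his overlap bound.
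\end{remark}

\begin{thebibliography}{99}

\bibitem[Ali et~al.(2026)]{ali}
A.~Ali, J.~Boursier, H.-B.~Chen, F.-H.~Ho, V.~Issa and J.-C.~Mourrat (2026). Free energy of the Hopfield model. arXiv:2611.03306.

\bibitem[Barra and Durante(2026)]{barradurante}
A.~Barra and F.~Durante (2026). Existence of the thermodynamic limit for the Hopfield model. arXiv:2610.41938.

\bibitem[Camilli et~al.(2026)]{camilli}
F.~Camilli, P.~Contucci and E.~Mingione (2026). The solution of the Hopfield model with Gaussian patterns. arXiv:2610.32618.

\bibitem[Carmona and Hu(2006)]{carmonahu}
P.~Carmona and Y.~Hu (2006). Universality in Sherrington-Kirkpatrick's spin glass model. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 215--222.

\bibitem[Chatterjee(2005)]{chatterjee}
S.~Chatterjee (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Guerra and Toninelli(2002)]{guerratoninelli02}
F.~Guerra and F.~L.~Toninelli (2002). The thermodynamic limit in mean field spin glass models. \textit{Comm. Math. Phys.} 230, 71--79.

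\bibitem[Guerra and Toninelli(2004)]{guerratoninelli04}
F.~Guerra and F.~L.~Toninelli (2004). The high temperature region of the Viana-Bray diluted spin glass model. \textit{J. Stat. Phys.} 115, 531--555.

\bibitem[Hu and Lu(2020)]{hulu}
H.~Hu and Y.~M.~Lu (2020). Universality laws for high-dimensional learning with random features. arXiv:2009.07669.

\bibitem[Lindeberg(1922)]{lindeberg}
J.~W.~Lindeberg (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textit{Math. Z.} 15, 211--225.

\bibitem[Marcinkiewicz and Zygmund(1937)]{mz}
J.~Marcinkiewicz and A.~Zygmund (1937). Sur les fonctions ind\'ependantes. \textit{Fund. Math.} 29, 60--90.

\bibitem[Zhao(2011)]{zhao}
J.~Y.~Zhao (2011). The Hopfield model with superlinearly many patterns. arXiv:1108.4771.

\end{thebibliography}

\end{document}
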